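# Gravitationally induced decoherence of neutrino flavour at a fixed baseline: from a microscopic toy model to linearised gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domi et al. obtained a damping of neutrino oscillations with exponent proportional to $\eta^2T\,\Delta m^4L/E^2$ from a model in which the neutrino Hamiltonian couples, with free strength $\eta$, to oscillators at temperature $T$. We show that this model leaves the flavour at a given position unchanged once the motion of the neutrino is included, for any coupling and matter profile. Its observable effect is a spread of arrival times. ICARUS timing data then give $\eta^2k_BT/\hbar<2.9\times10^{-15}\,$s, eight orders of magnitude below the limit inferred from KamLAND. We then derive from linearised gravity the flavour decoherence that thermal gravitons do cause, at first order in Newton's constant $G$, for an arbitrary density profile and without a Markov approximation. The result has no free coupling. Its leading term is equivalent to a relative energy smearing of variance $4\pi GT^2/9$ and is generated by the vacuum Hamiltonian, also in matter. In vacuum the damping exponent is $(2\pi/9)\,GT^2(\Delta m^2L/2E)^2$, and the terms linear in $L$ cancel.

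## 1 Introduction

Searches for quantum decoherence in neutrino oscillations usually assume that interference terms decay as $e^{-\Gamma_{ij}L}$, with $\Gamma_{ij}=\gamma_{ij}E^n$ [1]. A gravitational interpretation of the resulting limits requires a microscopic model that fixes the dependence on energy, baseline and matter density.

Field theoretical master equations for matter in a thermal graviton bath were derived in [2,3], and Xu and Blencowe [4] condensed them into a quantum mechanical toy model. Domi et al. [5] applied it to neutrinos. They found $\Gamma_{ij}\propto\eta^2T(\Delta m^2_{ij})^2/E^2$ in vacuum and argued that linearised gravity favours the full Hamiltonian in matter as the Lindblad operator. They also translated a KamLAND limit into a bound on $\eta^2T$. Later work connected the model to the one-particle sector of a scalar field [6] and extended it to non-linear couplings to the environment [7].

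Two questions remain. The first is whether the damping survives for a localised neutrino. D'Esposito and Gubitosi [8] found no effect, but they imposed equal energies by hand because their time average diverged. Ref. [5] disputed this step and left the wave packet treatment open.

The second is what linearised gravity itself predicts. The treatments of neutrinos in stochastic gravitational waves in [9,10] keep the change of the path length, whose thermal fluctuations are studied in [11,12]. A wave also shifts the energy of the particle. This shift is familiar from Doppler tracking and pulsar timing [13,14], and Thompson and Ford [15] discussed the line broadening that it produces in a thermal bath. The oscillation phase depends on both quantities, and they are correlated.

This work answers both questions. We confirm the conclusion of [8] without an equal-energy condition, and extend it to matter and to all orders in the coupling. We then compute the flavour dissipator of linearised gravity with the path length, the redshift and their correlation included. The redshift dominates, and it changes the dependence on temperature, baseline and matter found in [5].

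Sec. 2 treats the toy model and introduces the coupling of linearised gravity. Sec. 3 presents the dissipator, compares it with existing models and derives the new limit on $\eta^2T$. Sec. 4 concludes, and the derivations are given in the appendices. We set $\hbar=c=k_B=1$.

## 2 Decoherence model

### 2.1 Microscopic model for a generic Hamiltonian

The model of [4,5] has the form

$$
H_{\rm tot}=H_S+\lambda H_S^2+\frac12\sum_i\left(p_i^2+\omega_i^2q_i^2\right)-H_S\otimes\sum_i g_iq_i , \tag{1}
$$

where $\lambda H_S^2$ is a counter term. For an Ohmic bath, the Born and Markov approximations give [5]

$$
\dot\rho=-i[H_S,\rho]-\frac D2[H_S,[H_S,\rho]],\qquad D=8\eta^2T . \tag{2}
$$

In this subsection $H_S$ is any time-independent self-adjoint operator. It may contain the full dispersion relation and a three-dimensional matter distribution.

Equation (2) multiplies a matrix element between energies differing by $\Delta$ by $e^{-i\Delta t-D\Delta^2t/2}$. Its solution is therefore the undisturbed evolution $\rho_0(s)=e^{-iH_Ss}\rho(0)e^{iH_Ss}$ at a random time, a known representation (compare [16,17]):

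$$
\rho(t)=\int_{-\infty}^\infty ds\,w_t(s)\,\rho_0(s),\qquad w_t(s)=\frac{e^{-(s-t)^2/2Dt}}{\sqrt{2\pi Dt}} . \tag{3}
$$

Let a bounded operator $O\ge0$ give the detection rate for some flavour, region and energy range. Write $n(t)=\mathrm{Tr}[O\rho(t)]$ and $n_0(s)=\mathrm{Tr}[O\rho_0(s)]$. Appendix A shows that

$$
\int_0^\infty n(t)\,dt=\int_0^\infty n_0(s)\,ds+\int_{-\infty}^0e^{2s/D}\,n_0(s)\,ds . \tag{4}
$$

The first term is the standard count. The second is present only if the packet, evolved backwards from its production, meets the detector. For a neutrino travelling from the source towards the detector, **the time-integrated count is thus independent of $D$**.

This settles the difficulty with the time average. Only times after production enter, and as a distribution in $\Delta$,

$$
\int_0^\infty e^{-i\Delta t-D\Delta^2t/2}\,dt=\pi\delta(\Delta)-i\,\mathrm P\frac1\Delta+\frac{1}{2/D-i\Delta}.
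$$

The real part of the last term is the Lorentzian anticipated in [5]. It is added to the delta function behind the usual equal-energy argument [18] and does not replace it.

### 2.2 Application to neutrino oscillations

For ultrarelativistic neutrinos a time-resolved statement holds without the Born and Markov approximations. As in [5], we evaluate the mass term at the mean energy $E$. Restoring the position $z$ along the beam gives

$$
H_S=p+K(z),\qquad K(z)=H+V(z),\qquad H=\frac{M^2}{2E}, \tag{5}
$$

with $p=-i\partial_z$. Here $H$ is the vacuum Hamiltonian and $V$ is any bounded, piecewise continuous matter potential. The number of flavours is arbitrary. Throughout, $k$ denotes a common upper bound on $\|H\|$ and $\|K(z)\|$.

The standard evolution matrix solves $iS'=KS$ with $S(0)=1$, and $P^{\rm std}_{\alpha\beta}(z)=|S_{\beta\alpha}(z)|^2$. Let the neutrino start in the normalised state $f(z)|\alpha\rangle$, with $\sigma_z^2=\int z^2|f|^2dz$, and let the environment start in any state. Suppose that the neutrino enters the total Hamiltonian only through $H_S$. This covers (1) at any coupling, as well as couplings that are non-linear in the environment.

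Then the joint distribution $P_t(z,\beta)$ of position and flavour satisfies, at every time,

$$
\frac12\sum_\beta\int dz\,\left|P_t(z,\beta)-q_t(z)\,P^{\rm std}_{\alpha\beta}(z)\right|\le k\sigma_z , \tag{6}
$$

where $q_t$ is a probability density independent of $\alpha$ and $\beta$ (Appendix A). The bound does not involve the environment. It only reflects the uncertainty of the production point, and is about $2\times10^{-9}$ for a reactor neutrino with $\sigma_z=1\,\mu$m.

The damping of [5] reappears if one sums over all positions at a fixed time. By (3), this averages $P^{\rm std}$ over baselines with variance $Dt$. For constant $K$ with eigenvalues $\kappa_i$, it gives the factor $e^{-4\eta^2T(\kappa_i-\kappa_j)^2t}$. An oscillation experiment has a fixed baseline and does not perform this average. The KamLAND limit therefore does not constrain (1).

### 2.3 Coupling derived from linearised gravity

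In (1) the environment changes only the rate at which time passes for the neutrino. A gravitational wave acts on the spatial metric,

$$
ds^2=-dt^2+(\delta_{ij}+h_{ij})\,dx^idx^j ,
$$

with $h_{ij}$ transverse and traceless. We make the following assumptions.

1. Source, detector and matter fall freely and are at rest in these coordinates. This describes waves far above the elastic frequencies of the medium. The density is uniform across the beam.
2. The neutrino follows a null geodesic. This requires a packet short compared with $1/T$ and $TL\,m^2/E^2\ll1$.
3. The waves are weak, $GT^4L^2\ll1$, and we work to first order in $G$.

At the temperature $T=0.9\,$K used in [5], one has $1/T=2.5\,$mm, and both inequalities hold by many orders of magnitude for terrestrial experiments.

A Gibbs state is a Gaussian mixture of coherent states with variance $n_B(\omega)=(e^{\omega/T}-1)^{-1}$ [19]. At order $G$, its temperature-dependent effect therefore equals an average over classical waves with this spectrum. This is the part we compute.

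Along the geodesic the flavour state obeys the covariant equation of Cardall and Fuller [20], which here reads

$$
i\frac{d\psi}{dt}=\left(\frac{M^2}{2E_{\rm loc}}+V\right)\psi .
$$

The energy $E_{\rm loc}$ is measured in the rest frame of the matter. Since $h_{ij}$ is traceless, the density is unchanged at first order.

Define $a=h_{zz}/2$ on the unperturbed ray. The null condition and the geodesic equation give $dt=(1+a)\,dz$ and $d\ln E_{\rm loc}/dz=-\partial_ta$. For a plane wave at angle $\theta$ to the beam, $da/dz=u\,\partial_ta$ with $u=1-\cos\theta$. Let $\chi$ be the field obtained from $a$ by dividing each mode by its $u$, as in [13,14]. In terms of the detected energy $E$,

$$
E_{\rm loc}(z)=E\,[1-\chi(z)+\chi(L)] .
$$

The flavour Hamiltonian per unit $z$ is consequently

$$
K_h(z)=K(z)+a(z)K(z)+[\chi(z)-\chi(L)]\,H+O(h^2). \tag{7}
$$

The second term is the change of path length and the third is the redshift. If the emitted energy is held fixed instead, $\chi(0)$ replaces $\chi(L)$.

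Write $\tilde K=S^\dagger KS$ and $\tilde H=S^\dagger HS$. The evolution matrix becomes $S(L)\,e^{-iY-iY_2-\dots}$, where $Y_2$ is Hermitian and quadratic in $h$, and

$$
Y=\int_0^L(a\tilde K+\chi\tilde H)\,dz-\chi(L)Z,\qquad Z=\int_0^L\tilde H\,dz . \tag{8}
$$

Averaging over the waves turns an initial flavour state $\rho$ into

$$
S(L)\left\{\rho-i[\langle Y_2\rangle,\rho]+\mathcal D\rho\right\}S(L)^\dagger,\qquad \mathcal D\rho=-\tfrac12\langle[Y,[Y,\rho]]\rangle . \tag{9}
$$

The commutator is the analogue of the Lamb shift and causes no decoherence. A flavour-blind event weight $1+\xi+O(h^2)$, due for example to the slope of the source spectrum, only adds $\langle\xi Y\rangle$ to $\langle Y_2\rangle$. All thermal decoherence at order $G$ is thus contained in $\mathcal D$.

## 3 Results

### 3.1 Decoherence in an arbitrary matter profile

The correlation functions along the ray are derived in Appendix B. They are $\langle aa\rangle=C_2$, $\langle a\chi\rangle=C_1$ and $\langle\chi\chi\rangle=C_0$, where

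$$
C_m(z)=\frac{G}{2\pi}\int_0^2du\,u^m(2-u)^2\,\Theta(uz),\qquad \Theta(y)=\frac1{y^2}-\frac{\pi^2T^2}{\sinh^2\pi Ty}. \tag{10}
$$

They need no cutoff. In particular,

$$
\varepsilon^2:=C_0(0)=\frac{4\pi}{9}\,GT^2 .
$$

Inserting (8) into (9) gives the dissipator for all $T$, $L$ and $V(z)$:

$$
\begin{aligned}
\mathcal D\rho={}&-\frac{\varepsilon^2}2[Z,[Z,\rho]]+\frac12[Z,[J,\rho]]+\frac12[J,[Z,\rho]]\\
&-\frac12\int_0^L\!\!\int_0^L dz\,dz'\Big\{C_2[\tilde K,[\tilde K',\rho]]+C_1[\tilde K,[\tilde H',\rho]]\\
&\hspace{7em}+C_1[\tilde H,[\tilde K',\rho]]+C_0[\tilde H,[\tilde H',\rho]]\Big\}.
\end{aligned}\tag{11}
$$

Primes here denote evaluation at $z'$, the $C_m$ have argument $z-z'$, and

$$
J=\int_0^L\left[C_1(L-z)\tilde K(z)+C_0(L-z)\tilde H(z)\right]dz .
$$

Experiments have $TL\gg1$. Our main result is that, for $TL\ge1$ and every profile,

$$
\boxed{\ \left\|\mathcal D\rho+\frac{2\pi}{9}GT^2\,[Z,[Z,\rho]]\right\|_1\le16\,GTL\,k^2\,(3+\ln TL)\ } \tag{12}
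$$

in trace norm (Appendix C). When $[Z,[Z,\rho]]$ has its natural size $k^2L^2$, the relative error is of order $\ln(TL)/TL$.

The leading term has a simple meaning. Since $E\,\partial_EK=-H$, one has $E\,\partial_ES(L)=iS(L)Z$. The double commutator is therefore the dissipator produced by averaging standard oscillations over energy, with

$$
\frac{\sigma_E}{E}=\varepsilon=\frac{2\sqrt\pi}{3}\,\frac{T}{M_{\rm Pl}},\qquad M_{\rm Pl}=G^{-1/2}. \tag{13}
$$

The next order can also be given for every profile. With $\tilde H_L=\tilde H(L)$ and $\ln_+x=\max(0,\ln x)$,

$$
\begin{aligned}
\mathcal D\rho={}&-\frac{\varepsilon^2}{2}[Z,[Z,\rho]]\\
&-2GT\ln(TL)\left\{\int_0^L[\tilde H,[\tilde H,\rho]]\,dz-\frac12[Z,[\tilde H_L,\rho]]-\frac12[\tilde H_L,[Z,\rho]]\right\}\\
&+O\!\left(GTLk^2(1+\ln_+kL)\right).
\end{aligned}\tag{14}
$$

The implied constant is absolute. The integral is a Lindblad term with operator $H$ and rate $4GT\ln(TL)$. At both displayed orders, matter enters only through the propagator $S$.

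### 3.2 Comparison to existing models

Suppose first that the redshift is dropped, so that only $C_2$ remains in (11). This function has width of order $1/T$ and integral $\frac43GT$. For large $T$ the dissipator then tends to

$$
-\frac23GT\int_0^L[\tilde K,[\tilde K,\rho]]\,dz .
$$

This is the first-order solution of the layer-by-layer master equation of [5], with $\eta^2=G/6$. In vacuum the same term $aK$ underlies [9,10].

The equation of [5] thus describes the path-length part of the gravitational coupling. By (14), this part comes after two larger ones, both generated by the vacuum Hamiltonian. Linearised gravity therefore reverses the preference for the full Hamiltonian expressed in [5].

For constant density the term linear in $L$ can be computed explicitly. Work in the eigenbasis of $K$, and let $\Delta e=H_{ii}-H_{jj}$ and $\Delta v=V_{ii}-V_{jj}$. The diagonal elements of $Y$ reduce $\rho_{ij}$ by the factor $1-W_{ij}$, where $W_{ij}=\frac12\langle(Y_{ii}-Y_{jj})^2\rangle$. For $TL\ge1$, Appendix C gives

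$$
W_{ij}=\frac{2\pi}{9}GT^2L^2\,\Delta e^2+\frac23GTL\,\Delta v\,(\Delta v+4\Delta e)+O\!\left(Gk^2\ln^2(2TL)\right). \tag{15}
$$

The off-diagonal elements of $Y$ also cause transitions between matter eigenstates. These are contained in (11) and are absent from [5].

In vacuum $Y$ is diagonal and $\Delta v=0$. The complete damping exponent is then

$$
\boxed{\ W_{ij}=\left(\frac{\Delta m^2_{ij}}{2E}\right)^2\left[\frac{2\pi}{9}\,GT^2L^2+O\!\left(G\ln^2(2TL)\right)\right].\ } \tag{16}
$$

No term linear in $L$ remains. The path length, the cross correlation and the redshift contribute to it in the ratio $1:2:-3$. The dependence on $\Delta m^4/E^2$ found in [5] survives, but $TL$ is replaced by $T^2L^2$. No constant $\Gamma_{ij}$ reproduces this.

The exponent (16) exceeds the path-length term by the factor $\pi TL/3$. At $0.9\,$K this factor is $7\times10^7$ for $L=180\,$km and $5\times10^9$ for the diameter of the Earth. The effect is nevertheless unobservable, since (13) gives $\sigma_E/E=7.5\times10^{-33}$.

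### 3.3 Upper limits from arrival times

If (2) is regarded as a phenomenological model with free $\eta$, it can be tested through timing. Arrival-time spreads were proposed as a probe of light-cone fluctuations in [21]. Here the spread is fixed by the master equation, with $t$ read from laboratory clocks.

For a short packet, $n_0(s)$ is concentrated at $s=L$. By (3) the flight time then has density $w_t(L)$, which is normalised by (4). For $D\ll L$ its width is

$$
\sigma_t=\sqrt{DL}=\sqrt{8\eta^2TL},
$$

independently of the energy.

Ref. [5] uses the KamLAND limit $\gamma_{21}<7.9\times10^{-27}\,$GeV for $n=-2$ from [1]. With $\Delta m_{21}^2=7.5\times10^{-5}\,\mathrm{eV}^2$, this corresponds to $\eta^2T<9.2\times10^{-7}\,$s. At that value, neutrinos from CERN would reach Gran Sasso with a spread of about $130\,\mu$s.

ICARUS [22] recorded 25 events from bunches at least $100\,$ns apart, after a flight of $2.43\,$ms. The published statistical error of the mean delay is $0.67\,$ns. It corresponds to a sample spread of $3.4\,$ns, close to the expected instrumental width of $3.0\,$ns.

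Appendix D shows that these numbers imply $\sigma_t<7.5\,$ns at 90% C.L. The argument allows for events assigned to the wrong bunch and assumes no particular detector response. Hence

$$
\frac{\eta^2k_BT}{\hbar}<2.9\times10^{-15}\,\mathrm s,\qquad\text{or}\qquad \eta<1.6\times10^{-13}\,\mathrm s\ \text{ at }T=0.9\,\mathrm K. \tag{17}
$$

The limit on $\eta^2T$ is lower than that of [5] by a factor $3\times10^8$. It excludes the benchmark values $\eta=10^{-9}$ to $10^{-7}\,$s considered there.

## 4 Conclusion

An environment that couples to a neutrino only through its Hamiltonian randomises the arrival time and leaves the flavour at the detector unchanged. This holds for any matter profile, exactly for time-integrated counts under the master equation, and up to $k\sigma_z$ at all orders in the coupling. The model of [5] should therefore be tested with timing data, which give the limit (17).

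Thermal gravitons do decohere flavour, and (11) gives the effect at order $G$ without a free coupling. It is dominated by the redshift, grows as $T^2L^2$, and is generated by the vacuum Hamiltonian. A damping of the form $e^{-\Gamma L}$ observed in a terrestrial experiment could not be attributed to this mechanism.

We have not computed the unitary shift in (9) or the temperature-independent radiative corrections. Transverse density gradients and astrophysical baselines with $TL\,m^2/E^2\gtrsim1$ lie outside our assumptions. The limit (17) uses published summary numbers, and a fit to individual events could sharpen it.

## Appendix A Counts and flavour in the microscopic model

Expand the square in $w_t(s)$ and use

$$
\int_0^\infty t^{-1/2}e^{-b/t-ct}\,dt=\sqrt{\pi/c}\;e^{-2\sqrt{bc}}
$$

with $b=s^2/2D$ and $c=1/2D$. This gives the Green function of Brownian motion with drift,

$$
\int_0^\infty w_t(s)\,dt=e^{(s-|s|)/D}. \tag{18}
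$$

By (3), $n(t)=\int w_t(s)n_0(s)\,ds$. The integrand is non-negative, so the integrations over $s$ and $t$ can be exchanged, and (4) follows. The distributional identity in Sec. 2.1 is the Fourier transform of (18).

To prove (6), regard $S(z)$ as a unitary multiplication operator. From $iS'=KS$ one obtains $(p+K)S=Sp$, that is $S^\dagger H_SS=p$. Thus $S^\dagger H_{\rm tot}S$ is built from $p$ and operators of the environment, and it acts trivially on flavour.

The initial state $f(z)S(z)|\alpha\rangle$ therefore evolves into the reduced state

$$
S\,\big(\varrho_t\otimes|\alpha\rangle\langle\alpha|\big)\,S^\dagger ,
$$

where $\varrho_t$ is a density operator for position alone and does not depend on $\alpha$. Its distribution of position and flavour is exactly $q_t(z)P^{\rm std}_{\alpha\beta}(z)$, with $q_t$ the position density of $\varrho_t$.

Since $\|S(z)-1\|\le k|z|$, the vectors $f|\alpha\rangle$ and $fS|\alpha\rangle$ differ in norm by at most $k\sigma_z$. This also bounds their trace distance. Adding the environment, evolving, tracing out and measuring cannot increase the trace distance, which proves (6).

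## Appendix B Correlation functions along the ray

We expand

$$
h_{ij}=\sqrt{32\pi G}\sum_r\int\frac{d^3q}{\sqrt{(2\pi)^32\omega}}\;e^r_{ij}\left(b_r\,e^{-i\omega t+i\mathbf q\cdot\mathbf x}+\text{c.c.}\right),
$$

with $\omega=|\mathbf q|$ and real polarisation tensors obeying $e^r_{ij}e^{r'}_{ij}=\delta^{rr'}$. The amplitudes have covariance $\langle b_r(\mathbf q)b^*_{r'}(\mathbf q')\rangle=n_B\,\delta_{rr'}\delta^3(\mathbf q-\mathbf q')$.

The polarisation sum is $\sum_r(e^r_{zz})^2=\frac12\sin^4\theta=\frac12u^2(2-u)^2$. Along the ray, the phase of a mode changes by $-\omega uz$ over a distance $z$. With $d^3q=2\pi\omega^2d\omega\,du$,

$$
\langle a(z)a(0)\rangle=\frac G{2\pi}\int_0^2du\,u^2(2-u)^2\int_0^\infty d\omega\,2\omega n_B\cos(\omega uz).
$$

The frequency integral is $\Theta(uz)$. Each replacement of $a$ by $\chi$ removes one factor $u$, which gives (10).

The function $\Theta$ is even and positive, with $\Theta(y)\le\min(\pi^2T^2/3,\,y^{-2})$ and $\Theta(0)=\pi^2T^2/3$. Its primitive is

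$$
F(y)=\int_0^y\Theta(y')\,dy'=\pi T\coth(\pi Ty)-\frac1y ,
$$

so $\pi T-1/y\le F(y)\le\pi T$ for $y>0$.

All $C_m$ are therefore positive and at most $4\varepsilon^2$. Using $\int_0^2(2-u)^2du=8/3$ and $\int_0^2u(2-u)^2du=4/3$, we obtain the stated value of $\varepsilon^2$ and

$$
\int_0^\infty C_2\,dz=\frac23GT,\qquad\int_0^\infty C_1\,dz=\frac43GT,\qquad C_0(z)\le\min\left(\varepsilon^2,\frac{2GT}{|z|}\right). \tag{19}
$$

For $Tz\ge1$, the bound on $\Theta$ gives $\int_0^2u\,\Theta(uz)\,du=O(z^{-2}\ln 2Tz)$. We also have $0\le4-(2-u)^2\le4u$ and $\int_0^2\Theta(uz)\,du=F(2z)/z$. Hence

$$
C_2(z),\quad C_1(z),\quad C_0(z)-\frac{2GT}{z}\quad\text{are all}\quad O\!\left(\frac{G\ln 2Tz}{z^2}\right). \tag{20}
$$

## Appendix C Evaluation of the dissipator

**Derivation of (12).** Let $I(\ell)=\int_0^\ell C_0\,dz$. Splitting the integral at $1/T$ and using (19) gives

$$
I(L)\le2GT(1+\ln TL),\qquad TL\ge1 .
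$$

For any $X_1,X_2$ one has $\|[X_1,[X_2,\rho]]\|_1\le4\|X_1\|\|X_2\|$. Moreover $\|Z\|\le kL$ and $\|J\|\le k(\frac43GT+I(L))$.

The two terms of (11) containing $J$ therefore have trace norm at most $4k^2L(\frac43GT+I(L))$. The double integral is bounded by

$$
2k^2\cdot2L\int_0^L(C_2+2C_1+C_0)\,dz\le4k^2L\left(\tfrac{10}3GT+I(L)\right).
$$

The sum is at most $GTLk^2(\frac{104}{3}+16\ln TL)$, which implies (12).

**Derivation of (14).** By (19), all terms containing $C_1$ or $C_2$ are $O(GTLk^2)$. For the others we use $d\tilde H/dz=iS^\dagger[K,H]S$, which gives

$$
\|\tilde H(z)-\tilde H(z')\|\le2k\min(1,k|z-z'|).
$$

Equation (19) also gives

$$
\int_0^LC_0(y)\min(1,ky)\,dy\le2GT(1+\ln_+kL).
$$

Within the error of (14), we may thus replace $\tilde H(z')$ by $\tilde H(z)$ in the double integral, and $\tilde H(z)$ by $\tilde H_L$ in $J$. The remaining weights are $I(z)+I(L-z)$ and $I(L)$, respectively.

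By (20), $I(\ell)=2GT\ln(1+T\ell)+O(GT)$ uniformly in $\ell$. Since $\int_0^L|\ln(1+Tz)-\ln TL|\,dz=O(L)$, the weights may be replaced by $4GT\ln TL$ and $2GT\ln TL$. This gives (14).

**Derivation of (15) and (16).** For constant $K$, the diagonal elements of $\tilde K$ and $\tilde H$ do not depend on $z$. Therefore

$$
Y_{ii}-Y_{jj}=(\Delta e+\Delta v)A+\Delta e\,B,
$$

where $A=\int_0^La\,dz$ and $B=\int_0^L[\chi(z)-\chi(L)]\,dz$.

For an even function, $\int_0^L\!\int_0^LC(z-z')\,dz\,dz'=2\int_0^L(L-z)C(z)\,dz$. Together with (19) and (20), this yields

$$
\begin{aligned}
\langle A^2\rangle&=2\int_0^L(L-z)C_2\,dz=\tfrac43GTL+R_1,\\
\langle AB\rangle&=\int_0^L(L-2z)C_1\,dz=\tfrac43GTL+R_2,\\
\langle B^2\rangle&=\varepsilon^2L^2-2\int_0^LzC_0\,dz=\varepsilon^2L^2-4GTL+R_3 .
\end{aligned}
$$

Each remainder consists of three kinds of terms:

- a contribution $O(G)$ from $z<1/T$;
- $L$ times the integral of the bound (20) over $z>L$, which is $O(G\ln2TL)$;
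- the integral of $z$ times the bound (20) over $1/T<z<L$, which is $O(G\ln^22TL)$.

The term linear in $L$ of $\langle(Y_{ii}-Y_{jj})^2\rangle$ is thus

$$
\tfrac43GTL\left[(\Delta e+\Delta v)^2+2(\Delta e+\Delta v)\Delta e-3\Delta e^2\right]=\tfrac43GTL\,\Delta v\,(\Delta v+4\Delta e).
$$

This proves (15), and $V=0$ gives (16).

## Appendix D The limit from arrival times

As a function of $t$, the density $w_t(L)$ has a single maximum. For $t\ge0.99L$ it is at most $1.01/(\sqrt{2\pi}\,\sigma_t)$, where $\sigma_t=\sqrt{DL}$. For $t<0.99L$, the inequality $ye^{-y^2/2}\le e^{-1/2}$ bounds it by $25/L\approx10^{-5}\,\mathrm{ns}^{-1}$. If $\sigma_t\ge7.5\,$ns, its maximum is therefore below $0.054\,\mathrm{ns}^{-1}$.

ICARUS measures the residual time $r$ relative to the nearest bunch. The density of $r$ is at most a sum of values of $w_t(L)$ at times at least $100\,$ns apart. For a density with a single maximum, such a sum is at most the maximum plus $1/(100\,\mathrm{ns})$. The density of $r$ is thus at most $w_*=0.064\,\mathrm{ns}^{-1}$.

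Independent fluctuations of the emission time and the detector response preserve this bound. The $60\,\mu$s trigger gate matters only for spreads so large that the arrival density is flat over a bunch spacing, and these are excluded in the same way.

For 25 independent events, let $Q=\sum_i(r_i-\bar r)^2$. The data give $Q\le25\,(3.4\,\mathrm{ns})^2=(17\,\mathrm{ns})^2$. At fixed $r_1$, $Q$ is a quadratic form of determinant $1/25$ in the 24 differences $r_i-r_1$. The region $Q\le(17\,\mathrm{ns})^2$ is therefore an ellipsoid of volume

$$
5\,\frac{\pi^{12}}{12!}\,(17\,\mathrm{ns})^{24}<(14.1\,\mathrm{ns})^{24}.
$$

Its probability is at most $(14.1\,\mathrm{ns}\cdot w_*)^{24}<0.09$. Values $\sigma_t\ge7.5\,$ns are thus excluded at 90% C.L., and $8\eta^2TL<(7.5\,\mathrm{ns})^2$ gives (17).
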